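\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bd}{\dot{\mathcal{B}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Cubic NLS on the half-space]{The cubic Schr\"odinger equation on the half-space: critical regularity and global solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic nonlinear Schr\"odinger equation, initial-boundary value problem, critical Sobolev spaces, global well-posedness, bilinear estimates}
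\subjclass[2020]{35Q55, 35G31}

\begin{abstract}
We consider the cubic nonlinear Schr\"odinger equation on $\rr^n_+$, $n\ge2$, with initial data in $H^s$ and Dirichlet data in the corresponding trace space $\B^s$. First, we prove local well-posedness for compatible data of any size and every $s\ge\frac n2-1$. The critical exponent is included, and below it the solution map is not uniformly continuous. Second, we prove that defocusing solutions are global when $n=2,3$ and $s\ge1$, and when $n=4$ and $s>\frac32$, with no additional smoothness of the boundary data. The local theory rests on a critical norm that involves only tangential derivatives. The global theory rests on an estimate for the energy flux through the boundary.
\end{abstract}
\maketitle

\section{Introduction and Results}

Our subject is the following initial-boundary value problem (ibvp) for the cubic nonlinear Schr\"odinger (NLS) equation on $\rr^n_+=\rr^{n-1}\times(0,\infty)$, $n\ge2$:
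\begin{equation}\label{ibvp}
iu_t+\Delta u=F(u)\doteq\mu|u|^2u,\qquad u(x,0)=u_0(x),\qquad u(x',0,t)=g(x',t).
\end{equation}
Here $\mu=1$ (defocusing) or $\mu=-1$ (focusing). We begin with the spaces needed to state the results. We write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$. The operators $\nabla'$, $\Delta'$ act in $x'$, $\p_n=\p_{x_n}$, and $\gamma$ is the trace on $x_n=0$. Also, we set
\[
s_n\doteq\frac n2-1,\qquad \sigma\doteq\tau+\xi'^2 .
\]
The initial data lie in the restriction space $H^s(\rr^n_+)$. The boundary data lie in the space $\B^s$ of \cite{HY}, with norm
\[
\|g\|_{\B^s}^2\doteq\int_{\rr^n}(1+\xi'^2+|\sigma|)^s(1+|\sigma|)^{1/2}|\widehat g(\xi',\tau)|^2d\xi'd\tau .
\]
Replacing $(1+|\sigma|)^{1/2}$ by $|\sigma|^{1/2}$ gives the space $\Bd^s$ of \cite{RSZ,A19}, which describes the traces of free $H^s$ waves. The two spaces agree on bounded time intervals. We take $g$ to be defined for all $t$, so data given on $(0,T)$ are first extended.

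The equation determines the time derivatives of $u$ at $t=0$ through
\[
\phi_0=u_0,\qquad \phi_{j+1}=i\Delta\phi_j-i\mu\sum_{j_1+j_2+j_3=j}\frac{j!}{j_1!j_2!j_3!}\,\phi_{j_1}\overline{\phi_{j_2}}\phi_{j_3}.
\]
We call $(u_0,g)\in H^s\times\B^s$ \emph{compatible} if
\begin{equation}\label{C1}
\p_t^jg(\cdot,0)=\gamma\phi_j\qquad\text{for all integers }0\le j<\tfrac{2s-1}4,
\end{equation}
and if, in the case where $k=\frac{2s-1}4$ is an integer, also
\begin{equation}\label{C2}
\Xi(t)\doteq e^{-it\Delta'}\p_t^kg(\cdot,t)-\phi_k(\cdot,\sqrt t\,)\ \in\ L^2\big((0,1),\tfrac{dt}t;L^2(\rr^{n-1})\big).
\end{equation}
For $k=0$, this condition is due to Audiard \cite{A19}. The distance between two compatible pairs is their $H^s\times\B^s$ distance. When \eqref{C2} applies, we add the norm of $\Xi-\tilde\Xi$ in the space shown there.

Next, let $p=\frac{4(n-1)}{2n-3}$, $q=4(n-1)$ and $J=(1-\Delta')^{s_n/2}$, and define
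\[
X\doteq L^4_{t,x_n}L^p_{x'},\qquad Y\doteq L^4_{t,x_n}L^q_{x'},\qquad X'\doteq L^{4/3}_{t,x_n}L^{p'}_{x'},\qquad \|u\|_Z\doteq\|Ju\|_X .
\]
The Sobolev inequality in $x'$ gives $Z\subset Y$. For an interval $I$, we write $Z(I)$ for the restriction of $Z$ to $\rr^n_+\times I$, and likewise for other spaces.

Finally, we say that $u\in C(I;L^2(\rr^n_+))$ solves $iu_t+\Delta u=f$ with boundary value $g$ if the odd extensions in $x_n$ satisfy
\begin{equation}\label{weak}
(i\p_t+\Delta)u^{\rm odd}=f^{\rm odd}+2g(x',t)\,\delta'(x_n)
\end{equation}
in the sense of distributions. For $s>\frac12$ our solutions also satisfy $\gamma u=g$ in the sense of Sobolev traces.

\begin{theorem}[Local well-posedness]\label{lwp}
Let $n\ge2$, $s\ge s_n$, $\mu=\pm1$, and let $(u_0,g)\in H^s(\rr^n_+)\times\B^s$ be compatible. Then the ibvp \eqref{ibvp} has a maximal solution $u\in C([0,T^*);H^s(\rr^n_+))$, $0<T^*\le\infty$. For every $T<T^*$, it lies in $Z(0,T)$ and is the only solution in $C([0,T];L^2)\cap(X\cap Y)(0,T)$. Moreover:
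\begin{enumerate}
\item[(a)] $T^*$ does not depend on $s$, and $T^*<\infty$ implies $\|u\|_{Z(0,T^*)}=\infty$.
\item[(b)] If $T<T^*$, then all compatible data near $(u_0,g)$ have solutions on $[0,T]$, and the data-to-solution map is Lipschitz from such data to $C([0,T];H^s)$.
\item[(c)] If $\|u_0\|_{H^{s_n}}+\|g\|_{\B^{s_n}}$ is small, then $T^*=\infty$. If $s_n<s\le s_n+\frac12$, then for data of any size $T^*\gtrsim(1+\|u_0\|_{H^s}+\|g\|_{\B^s})^{-2/(s-s_n)}$.
\end{enumerate}
\end{theorem}

The range of $s$ cannot be enlarged.

\begin{theorem}[Optimality]\label{opt}
Let $s<s_n$ and $g=0$. If $s>0$, then there are solutions $u_j$ with data in $C_c^\infty(\rr^n_+)$ and times $t_j\to0$ such that $\|u_j(0)\|_{H^s}\to0$ and $\|u_j(t_j)\|_{H^s}\to\infty$. If $s\le0$, then for every $\eps>0$ there are such solutions $u_j,\tilde u_j$ with data of $H^s$ norm $O(\eps)$, and times $t_j\to0$, such that $\|(u_j-\tilde u_j)(0)\|_{H^s}\to0$ and $\|(u_j-\tilde u_j)(t_j)\|_{H^s}\gtrsim\eps$.
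\end{theorem}

In the defocusing case we have the following result for data of any size.

\begin{theorem}[Global well-posedness]\label{gwp}
Let $\mu=1$. Then $T^*=\infty$ in Theorem \ref{lwp} in each of these cases:
\begin{enumerate}
\item[(i)] $n=2,3$ and $s\ge1$;
\item[(ii)] $n=4$ and $s>\frac32$;
\item[(iii)] $n=4$ and $1\le s\le\frac32$, provided that $\p_tg\in L^2$ or $g\in\B^{s_*}$ for some $s_*>\frac32$.
\end{enumerate}
\end{theorem}

Himonas and Yan \cite{HY} proved local well-posedness of \eqref{ibvp} in Bourgain spaces for small data, $s>s_n$ and $\frac{2s-1}4\notin\mathbb N_0$. For $n=2$ and $0<s<\frac12$ they allowed large data, with lifespan exponent $-32/s$. The half-plane had been studied in \cite{RSZ,HM}, and \cite{RSZ} includes $s=0$ for small data. Audiard \cite{A19} proved global Strichartz estimates and treated energy-subcritical problems in $H^1$, globally for small data. See \cite{A15} for other domains.

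The closest result is that of Fan, Li and Liu \cite{FLL}, who consider general powers. For the cubic equation they obtain large data local well-posedness when $s_n<s<\frac52$. They obtain global defocusing solutions when $n=2,3$ and $1\le s<\frac52$, under the further hypothesis $g\in H^1_{x',t}$ if $s<2$. A full time derivative of $g$ is also assumed in the global results of \cite{SB,BSZ,RSZ}.

Theorem \ref{lwp} reaches, in every dimension, the range known for the initial value problem \cite{CW}. Theorem \ref{gwp} removes the further hypothesis on $g$ for $n=2,3$ and covers the energy-critical dimension $n=4$. We have not been able to remove the proviso in (iii), and we do not treat large global solutions with $s<1$.

\head{Solving the Linear Problem.} Let $\kappa=\sqrt\sigma$ for $\sigma>0$ and $\kappa=-i\sqrt{|\sigma|}$ for $\sigma<0$. The free equation with boundary value $g$ is solved by the operator of \cite{RSZ,HY},
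\begin{equation}\label{W}
\W g(x,t)\doteq\frac1{(2\pi)^n}\int_{\rr^n}e^{i\xi'\cdot x'+i\tau t}e^{-\kappa x_n}\widehat g(\xi',\tau)\,d\xi'd\tau,\qquad x_n>0 .
\end{equation}
As in \cite{ET,HY}, we extend it to $x_n\in\rr$ by writing $\eta(\kappa x_n)$ in place of $e^{-\kappa x_n}$ for $\sigma>0$, where $\eta$ is a Schwartz function equal to $e^{-y}$ for $y\ge0$. We also set
\[
Gf(t)\doteq-i\int_{-\infty}^te^{i(t-t')\Delta}f(t')\,dt'.
\]
The Dirichlet operators $e^{it\Delta_D}$ and $G_D$ on $\rr^n_+$ are obtained by applying $e^{it\Delta}$ and $G$ to odd extensions.

\head{Linear Estimates.} Let $\beta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For dyadic $N\ge1$, let $\Pi_{\le N}$ have symbol $\beta(\xi/N)\beta(\tau/N^2)$, and put $\Pi_{\le N}=0$ for $N<1$. Let $\Pi_N=\Pi_{\le N}-\Pi_{\le N/2}$ and $\Pi_{>N}=1-\Pi_{\le N}$. On $\rr^{n+1}$ we define
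\[
S=S^0\doteq X\cap L^\infty_tL^2_x,\qquad \N=\N^0\doteq X'+L^1_tL^2_x,\qquad
\|w\|_{S^s}^2\doteq\sum_NN^{2s}\|\Pi_Nw\|_S^2\quad(s>0),
\]
and we define $\N^s$ in the same way. A pair $(a,b)$ is admissible if $\frac2a+\frac nb=\frac n2$, $a\ge2$ and $b<\infty$.

\begin{theorem}[Linear estimates]\label{lin}
Let $s\ge0$, $j=0,1$, let $(a,b)$ be admissible, and let $U=e^{it\Delta}\varphi+Gf$. Then
\begin{gather}
\|\W g\|_{S^s}\lesssim\|g\|_{\Bd^s},\qquad \|\nabla^j\W g\|_{L^a_tL^b_x}\lesssim\|g\|_{\Bd^j},\label{lin1}\\
\|U\|_{S^s}+\|\gamma U\|_{\Bd^s}\lesssim\|\varphi\|_{H^s(\rr^n)}+\|f\|_{\N^s},\label{lin2}\\
G_Df=Gf-\W\gamma Gf\quad\text{for }x_n>0.\label{lin3}
\end{gather}
Both $\W g$ and $U$ lie in $C_tL^2_x$. On $x_n>0$ they solve \eqref{weak}, with forcing $0$ and $f$ and boundary value $g$ and $\gamma U$, respectively. If $g\in\B^0$ vanishes for $t<t_0$, then so does $\W g$ on $x_n>0$.
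\end{theorem}

The bounds for admissible pairs are known \cite{RSZ,A19,FLL}. They come out of the same short proof as the bounds in $X$.

\head{Trilinear Estimates.} In the next result any factor may be conjugated.

\begin{theorem}[Trilinear estimates]\label{tri}
For $s>0$ we have
\begin{gather}
\|w_1w_2w_3\|_{X'}\le\|w_1\|_X\|w_2\|_Y\|w_3\|_Y,\qquad \|J(w_1w_2w_3)\|_{X'}\lesssim\prod_j\|w_j\|_Z,\label{tri1}\\
\|w_1w_2w_3\|_{\N^s}\lesssim\sum_j\|w_j\|_{S^s}\prod_{l\ne j}\|w_l\|_Y .\label{tri2}
\end{gather}
\end{theorem}

The norm of $Z$ contains no derivative in $x_n$ or $t$. Hence it respects odd reflection, and it is small on short time intervals. We first solve \eqref{ibvp} in $Z$, with no compatibility condition, and then use \eqref{tri2} to propagate regularity.

\head{Energy Estimate.} For $n=2,3$ let $\|g\|_*=\|g\|_{\B^1}$. For $n=4$ let $\|g\|_*$ be either $\|g\|_{\B^1}+\|\p_tg\|_{L^2}$, or $\|g\|_{\B^{s_*}}$ with a fixed $s_*\in(\frac32,2]$.

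\begin{theorem}[Energy estimate]\label{energy}
Let $\mu=1$, $2\le n\le4$ and $g\in\B^2$, and let $u\in C([0,T];H^2(\rr^n_+))$ solve \eqref{ibvp}. If $T+\|u_0\|_{H^1}+\|g\|_*\le D$, then $\sup_{0\le t\le T}\|u(t)\|_{H^1}\le C(D)$.
\end{theorem}

The energy changes by the integral of $\p_nu\,\p_t\bar g$ over the boundary. As in \cite{SB}, the momentum identity bounds $\gamma\p_nu$ in $L^2$. This is not enough, because the $\B^1$ norm does not control $\p_tg$ in $L^2$. We add two tools.

Near the glancing set $\sigma=0$ we pair a forward with a backward representation of $\gamma\p_nu$. This is a boundary version of the double Duhamel argument of \cite{CKSTT,KV}.

At high frequencies we prove a form of Bourgain's bilinear estimate \cite{B98} in which one factor is the nonlinear solution. Other estimates of this kind come from interaction identities \cite{PV,SZ}. Ours uses local conservation of mass, as in \cite{B99}, and the strip decomposition of \cite{HTT}. We then induct on the frequency, in the spirit of \cite{Do}.

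\head{Structure.} Sections \ref{s:lin} and \ref{s:tri} contain the linear and trilinear estimates. Theorem \ref{lwp} is proved in Section \ref{s:lwp} and Theorem \ref{opt} in Section \ref{s:opt}. Section \ref{s:energy} reduces Theorem \ref{energy} to three lemmas, which are proved in Sections \ref{s:flux} and \ref{s:high}. Theorem \ref{gwp} is proved in Section \ref{s:gwp}.

\section{Proof of linear estimates (Theorem \ref{lin})}\label{s:lin}

We first record some properties of our spaces.

\begin{lemma}\label{besov}
Let $s>0$.
\begin{enumerate}
\item[(a)] We have $\sum_NN^{2s}\|\Pi_{>N/16}w\|_S^2\lesssim\|w\|_{S^s}^2$. If $w_N$ has spectrum in $\{|\xi|+|\tau|^{1/2}\le\lambda N\}$, $\lambda\ge1$, then $\|\sum w_N\|_{S^s}^2\lesssim\lambda^{2s}\sum N^{2s}\|w_N\|_S^2$. The latter also holds with $(\Bd^s,\Bd^0)$ or $(H^s,L^2)$ in place of $(S^s,S)$.
\item[(b)] If $2j<s$, then $\p_t^j$ maps $S^s$ boundedly into $C_b(\rr;H^{s-2j})$.
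\item[(c)] If $\psi(t)\in C_c^\infty$, then $\|\psi w\|_{S^s}\le C\|\psi\|_{L^\infty}\|w\|_{S^s}+C_\psi\|w\|_S$. Also, multiplication by $\psi$ maps $S^s$ and $\N^s$ boundedly into $\N^s$.
\item[(d)] Let $I=(-\infty,t_*)$. There is one linear extension operator $\mathcal E$ that is bounded from $S^s(I)$ to $S^s$ and from $Y(I)$ to $Y$, uniformly in $t_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Schur's test. Part (b) follows from (a) and Bernstein's inequality, since the series $\sum\p_t^j\Pi_Nw$ converges in $H^{s-2j}$ uniformly in $t$. For (c), write
\[
\Pi_N(\psi w)=\Pi_N(\psi\,\Pi_{>N/16}w)+\Pi_N(\Pi_{>N/16}\psi\cdot\Pi_{\le N/16}w),
\]
and note that $\Pi_{>N}\psi$ decays rapidly in $L^1_t\cap L^\infty_t$.

For (d), fix an integer $m>s/2$. By Bernstein's inequalities, $S^s$ is the real interpolation space, with parameters $(s/2m,2)$, between $S$ and the space of $w$ with $\p_x^\alpha\p_t^jw\in S$ for $|\alpha|+2j\le2m$. The higher order reflections across $x_n=0$ and $t=t_*$ are bounded on these two spaces and on $Y$.
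\end{proof}

\head{The initial value problem.} Let $\Box=\Delta'-\p_n^2$. The operators $e^{it\Delta'}:L^{p'}\to L^p$ and $e^{\pm it\p_n^2}:L^{4/3}\to L^4$ have norm $O(|t|^{-1/4})$. Since $\frac43\le p'\le4$, Minkowski's inequality shows that $e^{it\Delta}$ and $e^{it\Box}$ map $L^{4/3}_{x_n}L^{p'}_{x'}$ to $L^4_{x_n}L^p_{x'}$ with norm $O(|t|^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{str}
\|e^{it\Delta}\varphi\|_S+\|e^{it\Box}\varphi\|_S\lesssim\|\varphi\|_{L^2},\qquad\|Gf\|_S\lesssim\|f\|_{\N}.
\end{equation}
Both groups map $L^1$ to $L^\infty$ with norm $O(|t|^{-n/2})$. So they also obey the usual Strichartz estimates for all admissible pairs \cite{KT}.

\head{The pure ibvp.} Define $\widehat\varphi_\pm(\xi',\lambda)=2\lambda\one_{\lambda>0}\,\widehat g(\xi',\pm\lambda^2-\xi'^2)$, so that $\|\varphi_\pm\|_{H^s}\lesssim\|g\|_{\Bd^s}$. Substituting $\sigma=\pm\lambda^2$ in \eqref{W} and writing $\eta$ as a Fourier integral, we get
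\begin{equation}\label{super}
\W g=e^{it\Delta}\varphi_-+\frac1{2\pi}\int_\rr\widehat\eta(\theta)\,\big[e^{it\Box}\varphi_+\big](x',\theta x_n)\,d\theta .
\end{equation}
The dilation in $x_n$ multiplies each of our Lebesgue norms by $|\theta|^{-c}$ for some $c\in(0,\frac12]$. It sends the evolution of the piece of $\varphi_+$ at frequency $N$ to a function with spectrum in $|\xi|+|\tau|^{1/2}\lesssim(1+|\theta|)N$. Since $\widehat\eta$ is a Schwartz function, \eqref{lin1} follows from the Strichartz estimates and Lemma \ref{besov}(a).

For $x_n>0$, the symbol $e^{-\kappa x_n}$ extends to a bounded holomorphic function of $\tau$ in $\im\tau<0$. The Paley--Wiener theorem gives the last assertion of Theorem \ref{lin}.

\head{The forced problem.} For Schwartz $f$, the Fourier transform of $Gf$ in $(x',t)$ is
\begin{equation}\label{green}
\widehat{Gf}(\xi',x_n,\tau)=-\frac1{2\kappa}\int_\rr e^{-\kappa|x_n-y|}\widehat f(\xi',y,\tau)\,dy .
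\end{equation}
Let $\W^\sharp$ be the operator \eqref{W} with $\bar\kappa$ in place of $\kappa$. This only reflects the first term of \eqref{super}, so $\W^\sharp$ obeys \eqref{lin1}. By duality,
\[
\|\gamma Gf\|_{\Bd^0}\simeq\sup_{\|k\|_{\Bd^0}=1}\Big|\int_{\rr^{n+1}}f(x',y,t)\,\overline{\W^\sharp k(x',|y|,t)}\,dx'dydt\Big|\lesssim\|f\|_\N .
\]
The substitution $\sigma=-\xi_n^2$ and Plancherel's theorem give $\|\gamma e^{it\Delta}\varphi\|_{\Bd^0}\lesssim\|\varphi\|_{L^2}$. This proves \eqref{lin2} for $s=0$. Applying it to $\Pi_NU$, for $s>0$ we obtain
\begin{equation}\label{dyadic}
\sum_NN^{2s}\big(\|\Pi_NU\|_S^2+\|\gamma\Pi_NU\|_{\Bd^0}^2\big)\lesssim\|\varphi\|_{H^s}^2+\|f\|_{\N^s}^2,
\end{equation}
and \eqref{lin2} follows from Lemma \ref{besov}(a).

By \eqref{green}, for $x_n>0$ the operator $G-\W\gamma G$ has kernel $-(e^{-\kappa|x_n-y|}-e^{-\kappa(x_n+|y|)})/2\kappa$. This vanishes for $y<0$ and is the kernel of $G_D$ for $y>0$, which proves \eqref{lin3}. Continuity in time and \eqref{weak} are clear for smooth data and extend by density. \qed

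\section{Proof of trilinear estimates (Theorem \ref{tri})}\label{s:tri}

Since $\frac1{p'}=\frac1p+\frac2q$, the first estimate in \eqref{tri1} is H\"older's inequality. The fractional Leibniz rule \cite{GO} in $x'$ gives
\[
\|J(w_1w_2w_3)\|_{L^{p'}}\lesssim\sum_j\|Jw_j\|_{L^p}\prod_{l\ne j}\|w_l\|_{L^q}.
\]
H\"older's inequality in $(t,x_n)$ and $Z\subset Y$ then give the second estimate.

For \eqref{tri2}, note that $\Pi_N$ annihilates $\prod_j\Pi_{\le N/16}w_j$. Subtracting this product and telescoping, we get
\[
\|\Pi_N(w_1w_2w_3)\|_{X'}\lesssim\sum_j\|\Pi_{>N/16}w_j\|_X\prod_{l\ne j}\|w_l\|_Y .
\]
Lemma \ref{besov}(a) completes the proof. \qed

\section{Proof of local well-posedness (Theorem \ref{lwp})}\label{s:lwp}

\head{Solutions in $Z$.} Let $z=\W g$. A distributional solution of the free equation in $C_tL^2(\rr^n)$ is determined by its value at one time. So, in $C_tL^2\cap X\cap Y$, the ibvp \eqref{ibvp} is equivalent to
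\begin{equation}\label{duh}
u=u_{\rm lin}+G_D\big(\one_{t>0}F(u)\big),\qquad u_{\rm lin}\doteq z+e^{it\Delta_D}(u_0-z(0)).
\end{equation}
All the linear operators here commute with $J$. Thus $\|u_{\rm lin}\|_{Z(\rr)}\lesssim\|Ju_0\|_{L^2}+\|Jg\|_{\B^0}$, and $\|u_{\rm lin}\|_{Z(0,T)}\to0$ as $T\to0$.

By \eqref{str} and \eqref{tri1}, if $\eps$ is small and $\|u_{\rm lin}\|_{Z(0,T)}\le\eps$, then the right side of \eqref{duh} is a contraction on the ball of radius $2\eps$ in $Z(0,T)$. Its fixed point satisfies $Ju\in C([0,T];L^2)$. The first estimate in \eqref{tri1}, used on intervals where the $Y$ norms are small, gives uniqueness.

Iterating, we get a maximal solution on an interval $[0,T^*)$ whose definition does not involve $s$. If $T^*<\infty$ and $u\in Z(0,T^*)$, then $Ju(t)$ converges in $L^2$ as $t\to T^*$ and the solution continues. This proves (a). For $T<T^*$ we split $[0,T]$ into intervals on which $u$ is small in $Z$. The same estimates then show that data near $(u_0,g)$ in $H^{s_n}\times\B^{s_n}$ have solutions on $[0,T]$, with Lipschitz dependence in $Z(0,T)\cap C([0,T];L^2)$.

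For small data we may take $T=\infty$ above. Next, we have $H^{1/4}_{x_n}H^{1/4}_{x'}\subset L^4_{x_n}L^p_{x'}$, and odd extension is bounded on $H^{1/4}_{x_n}$. Therefore
\[
\|u_{\rm lin}\|_{Z(0,T)}\lesssim T^{(s-s_n)/2}\big(\|u_0\|_{H^s}+\|g\|_{\B^s}\big)
\]
holds for $s=s_n+\frac12$. It also holds for $s=s_n$, and by interpolation in between. This proves (c). It also completes the proof when $s=0$.

\head{Regularity.} Now let $s>0$ and $s\ge s_n$. We use two lemmas.

\begin{lemma}\label{past}
Let $(u_0,g)$ be compatible. There are $\delta>0$, a function $g^*\in\B^s$ equal to $g$ for $t>0$, and a solution $U\in(S^s\cap Z)(-\delta,0)$ of NLS with boundary value $g^*$ and $U(0)=u_0$. For nearby compatible data the same $\delta$ works, and $(U,g^*)$ is a Lipschitz function of the data.
\end{lemma}

\begin{lemma}\label{prop}
There is $\eps=\eps(n,s)>0$ with the following property. Let $t_0<t_1<t_2<t_3$, and let $u$ solve NLS on $[t_0,t_3]$ with boundary value $g\in\B^s$. If $\|u\|_{Z(t_0,t_3)}\le\eps$ and $u\in S^s(t_0,t_2)$, then $u\in S^s(t_1,t_3)$. Two such solutions satisfy
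\[
\|u-\tilde u\|_{S^s(t_1,t_3)}\le C\big(\|g-\tilde g\|_{\B^s}+\|u-\tilde u\|_{S^s(t_0,t_2)}+\|u-\tilde u\|_{Z(t_0,t_3)}\big),
\]
where $C$ depends only on the $t_j$ and on bounds for $g,\tilde g$ in $\B^s$ and $u,\tilde u$ in $S^s(t_0,t_2)$.
\end{lemma}

We first finish the proof of Theorem \ref{lwp}. Fix $T<T^*$ and set $u=U$ for $-\delta\le t\le0$. Then $u$ is a solution on $[-\delta,T]$ with boundary value $g^*$. Choose $-\delta=t_0<\dots<t_m=T$ with $t_2\le0$ and $\|u\|_{Z(t_j,t_{j+3})}\le\eps/2$. By Lemma \ref{prop} and induction, $u\in S^s(t_j,t_{j+2})$ for all $j$. Lemma \ref{besov}(b) gives $u\in C([0,T];H^s)$. The same partition serves for nearby data, so the difference estimates give (b). \qed

\head{Proof of Lemma \ref{prop}.} Let $I=(-\infty,t_3)$. Let $\chi(t)$ increase smoothly from $0$ to $1$, with $\chi'$ supported in a compact interval $I_0\subset(t_0,t_1)$. Let $\chi_1\in C_c^\infty(t_0,t_2)$ equal $1$ on $I_0$, and put $u_1=\mathcal E(\chi_1u)\in S^s\cap Y$. On $I$, the function $w=\chi u$ has boundary value $\chi g\in\B^s$ and solves
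\[
iw_t+\Delta w=F(w)+f,\qquad f\doteq i\chi'u_1+(\chi-\chi^3)F(u_1).
\]
Here $f\in\N^s$, by \eqref{tri2} and Lemma \ref{besov}(c). Since $w$, $f$ and $\chi g$ vanish for $t<t_0$, we have
\[
w=w_0+G_DF(w),\qquad w_0\doteq\W(\chi g)+G_Df.
\]
Theorem \ref{lin} gives $w_0\in S^s(I)$. The equation itself gives $\|w_0\|_{Z(I)}\le\eps+C\eps^3\le2\eps$.

Hence the iterates $w_{j+1}=w_0+G_DF(w_j)$ stay in the ball of radius $3\eps$ in $Z(I)$ and converge there to $w$. On $\rr^n_+\times I$ we have $G_DF(w_j)=G_DF(\mathcal Ew_j)$. So \eqref{lin1}--\eqref{lin3} and \eqref{tri2} give
\[
\|w_{j+1}\|_{S^s(I)}\le\|w_0\|_{S^s(I)}+C\eps^2\|w_j\|_{S^s(I)},
\]
with $C=C(n,s)$. For small $\eps$ the iterates are bounded in $S^s(I)$. Fatou's lemma, applied to $\Pi_N\mathcal Ew_j$, shows that $\|w\|_{S^s(I)}\lesssim\|w_0\|_{S^s(I)}$.

For two solutions the same estimates give, on $I$,
\[
\|w-\tilde w\|_{S^s}\le\|w_0-\tilde w_0\|_{S^s}+C\eps^2\|w-\tilde w\|_{S^s}+C\eps(\|w\|_{S^s}+\|\tilde w\|_{S^s})\|w-\tilde w\|_Z .
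\]
The difference estimate follows. When $s>\frac12$, formula \eqref{lin3} also shows that $\gamma w=\chi g$ as a Sobolev trace. \qed

\head{Proof of Lemma \ref{past}.} \emph{Step 1: the whole space.} Extend $u_0$ to $U_0\in H^s(\rr^n)$ by a fixed bounded linear operator. Choose $\delta<1$ so that the $Z$ norm of $e^{it\Delta}U_0$ over $\rr^n\times(-2\delta,2\delta)$ is less than a small $\eps$. Let $\psi\in C_c^\infty(-2\delta,2\delta)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $[-\delta,\delta]$. We solve
\[
U=e^{it\Delta}\big(U_0-(Gf)(0)\big)+Gf,\qquad f=F(\psi U),
\]
by iteration. As before, the iterates $U^{(j)}$ satisfy $\|\psi U^{(j)}\|_Z\le2\eps$ and converge in $S\cap Z$. By \eqref{lin2}, \eqref{tri2} and Lemma \ref{besov}(b),(c),
\[
\|U^{(j+1)}\|_{S^s}\le C\|U_0\|_{H^s}+C\eps^2\big(\|U^{(j)}\|_{S^s}+C_\psi\|U^{(j)}\|_S\big),
\]
where $C$ does not depend on $\delta$. So $U\in S^s$, $f\in\N^s$ and $\gamma U\in\Bd^s$. Estimating differences as in the previous proof, we see that these are locally Lipschitz functions of $U_0$.

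The function $U$ solves NLS for $|t|\le\delta$. Differentiating the equation and using Lemma \ref{besov}(b), we get $\p_t^jU(0)=\phi_j$ on $\rr^n_+$ for $2j<s$.

\emph{Step 2: a Hardy inequality.} Put $r=\frac{2s+1}4$, and for a function $d(x',t)$ write $d^\flat(t)=e^{-it\Delta'}d(t)$. Then
\begin{equation}\label{flat}
\|d\|_{\B^s}\simeq\|d^\flat\|_{H^r_tL^2_{x'}}+\|d^\flat\|_{H^{1/4}_tH^s_{x'}}.
\end{equation}
If $d\in\Bd^s$ has spectrum in $|\sigma|\le1$, then $d^\flat$ and all its time derivatives are bounded in $H^s_{x'}$. Thus multiplication by $\psi$ maps $\Bd^s$ to $\B^s$. From now on let $d=g-\psi\gamma U\in\B^s$. We claim that
\begin{equation}\label{hardy}
\int_0^\delta t^{-2r}\|d(t)\|_{L^2}^2\,dt<\infty .
\end{equation}
By \eqref{C1}, $\p_t^jd(0)=0$ for $j<r-\frac12$, and by the Leibniz rule the same holds for $d^\flat$. If $r-\frac12$ is not an integer, then \eqref{hardy} is Hardy's inequality for $H^r$ functions with vanishing traces \cite[Theorem 1.4.4.4]{Gr}, applied to $d^\flat$.

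Now let $k=r-\frac12$ be an integer, and put $w_N=\p_t^k\Pi_NU$. By \eqref{dyadic} and the Sobolev embedding $\Bd^0\subset L^4_tL^2_{x'}$,
\[
\|w_N\|_{L^\infty_tL^2_x}+\|\gamma w_N\|_{L^4_tL^2_{x'}}\le c_NN^{-1/2},\qquad (c_N)\in\ell^2 .
\]
For dyadic $L\ge1$ it follows that
\[
\Big(\int_{t\simeq L^{-2}}\big\|e^{-it\Delta'}\gamma w_N(t)-w_N(\cdot,\sqrt t,0)\big\|_{L^2}^2\frac{dt}t\Big)^{1/2}\lesssim c_N\min\Big\{\frac NL,\Big(\frac LN\Big)^{1/2}\Big\}.
\]
Indeed, for $N\le L$ we compare both terms with $\gamma w_N(0)$ by Bernstein's inequality. For $N>L$ we estimate them separately by H\"older's inequality. Schur's test shows that \eqref{C2} holds with $\gamma U$ in place of $g$. Subtracting, we get $\int_0^\delta\|\p_t^kd\|_{L^2}^2\,dt/t<\infty$. Then $k$ applications of the classical weighted Hardy inequality give \eqref{hardy}.

\emph{Step 3: gluing.} Let $D^m_\ell$ be the forward difference in $t$ of order $m>r$ and step $\ell>0$. Then
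\[
\|D_\ell^m(\one_{t>0}d^\flat)\|_{L^2}\le\|D_\ell^md^\flat\|_{L^2}+2^m\|d\|_{L^2(0<t<m\ell)} .
\]
We square, integrate against $\ell^{-2r-1}d\ell$, and use \eqref{hardy}. This gives $\one_{t>0}d^\flat\in H^r_tL^2$. Since $\one_{t>0}$ is a multiplier on $H^{1/4}_t$, \eqref{flat} shows that $\one_{t>0}d\in\B^s$.

We take $g^*=\psi\gamma U+\one_{t>0}d$. It equals $g$ for $t>0$ and $\gamma U$ for $-\delta<t<0$. The estimates in Steps 2 and 3 are linear in $(U_0,f,g,\Xi)$, so they apply to differences. \qed

\section{Optimality of the Sobolev exponent (Theorem \ref{opt})}\label{s:opt}

We apply the small dispersion method of Christ, Colliander and Tao \cite{CCT} to odd data. Let $0\ne w\in C_c^\infty(\rr^n_+)$ be real, with $\nabla w\neq0$ almost everywhere on $\{w\ne0\}$. Let $\zeta\in C_c^\infty(\rr^n_+)$ equal $1$ on its support. For $a\ge1$, let $\Phi_{a,\nu}$ solve
\[
i\Phi_t+\nu^2\Delta\Phi=F(\Phi)\ \text{ on }\rr^n,\qquad\Phi(0)=aw^{\rm odd}.
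\]
By \cite[Lemma 2.1]{CCT}, for fixed $a$, $L$, $m$ and small $\nu$ this solution exists on $[0,L]$. As $\nu\to0$ it converges in $C([0,L];H^m)$ to the odd extension of $\Phi_a=awe^{-i\mu a^2w^2t}$. It is odd, so $u=\lambda\Phi_{a,\nu}(\lambda\nu x,\lambda^2t)$ solves \eqref{ibvp} with $g=0$.

By nonstationary phase, $\Phi_1(L)$ tends weakly to $0$ as $L\to\infty$, while its $L^2$ norm and support are fixed. So Rellich's theorem gives the first limit below, and nonstationary phase gives the second:
\begin{equation}\label{deco}
\|\Phi_1(L)\|_{H^s}\to\infty\quad(s>0),\qquad\|(\Phi_a-\Phi_1)(L)\|_{L^2}^2\to(a^2+1)\|w\|_{L^2}^2\quad(a>1).
\end{equation}

\emph{Case $0\le s<s_n$.} Define $\lambda$ by $(\lambda\nu)^{s-s_n}=\eps\nu$, so that $\lambda\nu\to\infty$ as $\nu\to0$. Multiplication by $\zeta$ maps $\dot H^s$ to $H^s$. Hence scaling gives
\[
\eps\|\zeta\Phi\|_{H^s(\rr^n)}\lesssim\|\lambda\Phi(\lambda\nu\,\cdot)\|_{H^s(\rr^n_+)}\lesssim\eps\|\Phi\|_{H^s(\rr^n)} .
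\]
For $s>0$ we choose $\eps$ small, then $L$ large, and then $\nu$ small. For $s=0$ we fix $\eps$ and choose $a-1$ small, then $L$ large, and then $\nu$ small. In both cases \eqref{deco} gives the result at time $L/\lambda^2$.

\emph{Case $s<0$.} Take $\lambda=1/\nu$ and define $V$ by $V^s\lambda=\eps$. Replace $u$ by $e^{i(Vx_1-V^2t)}u(x-2Vte_1,t)$, which is again a solution with $g=0$. As $V\to\infty$, we have $V^{-s}\|e^{iVx_1}\Phi\|_{H^s}\to\|\Phi\|_{L^2}$ uniformly on compact subsets of $H^{|s|}$. We conclude as for $s=0$. \qed

\section{Proof of the energy estimate (Theorem \ref{energy})}\label{s:energy}

In Sections \ref{s:energy}--\ref{s:high} we assume the hypotheses of Theorem \ref{energy}, and constants may depend on $D$. Let
\[
z=\W g,\qquad v=u-z,\qquad h=\one_{[0,T]}(t)\,\gamma\p_nv .
\]
Then $u,z,v\in C_tH^2\cap C^1_tL^2$, which justifies the identities below. Also,
\[
iv_t+\Delta v=F(u),\qquad\gamma v=0,\qquad\|z\|_{L^\infty_tH^1}\lesssim1 .
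\]
We write $\tilde u,\tilde v,\tilde z$ for $u,v,z$ multiplied by $\one_{[0,T]}(t)$. We define
\[
E\doteq2+\sup_{[0,T]}\big(\|u\|_{H^1}^2+\|u\|_{L^4}^4\big),\quad M\doteq1+\sup_{[0,T]}\|u\|_{L^2}^2,\quad
P\doteq(ME)^{1/2}+\int_0^T\!\!\int_{\rr^n_+}|u|^3|\p_nz| .
\]
We may assume that $E$ is large. By shrinking $T$, we may also assume that the supremum defining $E$ is attained at $T$.

Integration by parts gives
\[
\frac d{dt}\Big(\frac12\|\nabla u\|_{L^2}^2+\frac14\|u\|_{L^4}^4-\frac12\|\nabla z\|_{L^2}^2\Big)=-\re\int_{\rr^{n-1}}\gamma\p_n(u-z)\,\p_t\bar g\,dx'.
\]
Therefore, with $\langle\cdot,\cdot\rangle$ denoting the space-time $L^2$ pairing,
\begin{equation}\label{Eid}
E\lesssim M+|\langle h,\p_tg\rangle| .
\end{equation}
We shall bound the right side by a power of $E$ smaller than one, using three lemmas.

\begin{lemma}[Momentum estimate]\label{mor}
We have
\[
\|h\|_{L^2}^2+\sup_{r>0}\frac1r\int_0^T\!\!\int_{0<x_n<r}|u|^4dxdt\lesssim P,\qquad M\lesssim P^{1/2}.
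\]
Moreover, $P\lesssim E^{8/11}$ if $n\le3$, and $P\lesssim E^{3/4}$ if $n=4$.
\end{lemma}

Let $A_1=\{|\sigma|\le1\}$, and let $A_k=\{k^2/4<|\sigma|\le k^2\}$ for dyadic $k\ge2$.

\begin{lemma}[Glancing estimate]\label{glance}
For dyadic $1\le k\le N$ we have
\[
\Gamma(k,N)\doteq\frac1k\int_{A_k\cap\{|\xi'|\le N\}}\xi'^2|\widehat h|^2d\xi'd\tau\lesssim
\begin{cases}Ek^{13/10}+EP\big(\log2N+k^{7/20}\big),&n\le3,\\ EPN\log2N,&n=4.\end{cases}
\]
\end{lemma}

Let $Q_{\le N}$ have symbol $\beta(\tau/N^2)$, and let $Q_N=Q_{\le N}-Q_{\le N/2}$ and $Q_{>N}=1-Q_{\le N}$.

\begin{lemma}[High frequency estimate]\label{high}
If $n\le3$ and $N_0\simeq E^{101/100}$ is dyadic, then $|\langle h,\p_tQ_{>N_0}g\rangle|\lesssim E^{3/4}$.
\end{lemma}

We postpone their proofs and complete the proof of Theorem \ref{energy}. Note that $|\tau|\le|\sigma|+\xi'^2$.

\head{Case $n\le3$.} By the Cauchy--Schwarz inequality,
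\[
|\langle h,\p_tQ_{\le N_0}g\rangle|^2\lesssim\|g\|_{\B^1}^2\int_{|\tau|\le2N_0^2}\frac{|\tau|}{(1+|\sigma|)^{1/2}}|\widehat h|^2d\xi'd\tau .
\]
Let $k_0\simeq E^{3/4}$ be dyadic. By Lemma \ref{mor}, the region $|\sigma|>k_0^2$ contributes at most a constant times
\[
N_0^2k_0^{-1}P\lesssim E^{2+\frac1{50}-\frac34+\frac8{11}}=E^{2-\frac3{1100}} .
\]
In the region $|\sigma|\le k_0^2$ we have $|\xi'|\le2N_0$. By Lemma \ref{glance}, it contributes at most a constant times
\[
k_0P+\sum_{k\le k_0}\Gamma(k,2N_0)\lesssim E^{3/2}+E^{1+\frac{39}{40}}+E^{1+\frac8{11}+\frac{21}{80}}\lesssim E^{2-\frac9{880}} .
\]
Together with Lemma \ref{high} and \eqref{Eid}, this gives $E\lesssim E^{1-3/2200}$. Hence $E\lesssim1$.

\head{Case $n=4$.} If $\|\p_tg\|_{L^2}\le D$, then $|\langle h,\p_tg\rangle|\lesssim P^{1/2}$. If instead $\|g\|_{\B^{s_*}}\le D$, then
\[
|\langle h,\p_tg\rangle|^2\lesssim\int\frac{(|\sigma|+\xi'^2)\,|\widehat h|^2\,d\xi'd\tau}{(1+\xi'^2+|\sigma|)^{s_*-1}(1+|\sigma|)^{1/2}}
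\lesssim P+\sum_NN^{2-2s_*}\sum_{k\le N}\Gamma(k,N)\lesssim EP,
\]
since $s_*>\frac32$. In both cases \eqref{Eid} gives $E\lesssim E^{7/8}$. \qed

\section{Boundary flux estimates (Proof of Lemmas \ref{mor} and \ref{glance})}\label{s:flux}

\head{Proof of Lemma \ref{mor}.} The equation for $v$ gives, in the sense of distributions in $x_n>0$,
\[
\p_t\im(\bar v\p_nv)+2\nabla\cdot\re(\p_n\bar v\,\nabla v)+\p_n\Big(\frac12|u|^4-\re\big(\bar zF(u)\big)-\frac12\Delta|v|^2\Big)=-2\re\big(\overline{F(u)}\,\p_nz\big).
\]
Let $\Theta(y)$, $B(y)$, $H(y)$, $I(y)$ be the integrals of $|v|^2$, $|\p_nv|^2$, $|u|^4$, $\re(\bar zF(u))$ over $\{x_n=y,\ 0<t<T\}$. The function $2B+\frac12H-I-\frac12\Theta''$ is integrable on $(0,\infty)$. By the identity, its derivative has $L^1$ norm $O(P)$. So the function itself is $O(P)$.

Also, $\sup_y\int_0^T\!\int|z|^4dx'dt\lesssim\|z\|_{L^\infty_tL^4}^3\|\p_nz\|_{L^1((0,T);L^4)}\lesssim1$ by \eqref{lin1}. Thus $|I|\le\frac14H+C$, and
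\begin{equation}\label{ode}
\tfrac12\Theta''\ge2B+\tfrac14H-C_1P\qquad\text{for almost every }y>0 .
\end{equation}

Let $f=\sqrt\Theta$. Where $f>0$ we have $f'^2\le B$, so \eqref{ode} gives $ff''\ge f'^2-C_1P$. If $f'>(C_1P)^{1/2}$ at such a point, then $f'$ increases from there on. This contradicts $\Theta\in L^1$. Hence $f'\le(C_1P)^{1/2}$ wherever $f>0$. Since $f(0)=0$, we obtain
\[
\Theta(y)\le C_1Py^2,\qquad\Theta'(y)\le2C_1Py .
\]
The first bound gives $\|h\|_{L^2}^2=\lim_{y\to0}\Theta(y)/y^2\le C_1P$. The second, with \eqref{ode} and $\Theta'(0)=0$, gives $\int_0^rH\le8C_1Pr$.

Next, $\frac d{dt}\|u\|_{L^2}^2=2\im\int\bar g\,\gamma\p_nu\,dx'$ and $\|\gamma\p_nz\|_{L^2}\simeq\|\kappa\widehat g\|_{L^2}\lesssim1$. So $M\lesssim P^{1/2}$. If $n\le3$, then $\p_nz$ is bounded in $L^1((0,T);L^6)$ by \eqref{lin1}, and $\|u\|_{L^{18/5}}^3\le M^{1/6}E^{2/3}$. Thus
\[
P\lesssim P^{1/4}E^{1/2}+P^{1/12}E^{2/3},
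\]
which gives $P\lesssim E^{8/11}$. If $n=4$, we use $L^4$ in place of $L^6$ and get $P\lesssim P^{1/4}E^{1/2}+E^{3/4}$. This gives $P\lesssim E^{3/4}$. \qed

\head{Proof of Lemma \ref{glance}.} In this proof hats denote the Fourier transform in $(x',t)$, and $y=x_n$. We have
\begin{equation}\label{cut}
(i\p_t+\Delta)\tilde v=F(\tilde u)+i\delta(t)v(0)-i\delta(t-T)v(T).
\end{equation}
For $\re\alpha>0$ let $L_\alpha\varphi=\int_0^\infty e^{-\alpha y}\varphi(y)dy$. We transform \eqref{cut}, apply $L_\alpha$, and integrate by parts twice. This gives $\widehat h=b_\alpha-a_\alpha$, where
\[
a_\alpha\doteq L_\alpha\widehat{F(\tilde u)},\qquad
b_\alpha\doteq(\alpha^2-\sigma)L_\alpha\widehat{\tilde v}-iL_\alpha\widehat{v(0)}+ie^{-i\tau T}L_\alpha\widehat{v(T)} .
\]
Here $v(0)$ and $v(T)$ are transformed in $x'$ only. We use this identity for both $\alpha$ and $\bar\alpha$. Expanding $a_\alpha\overline{a_{\bar\alpha}}=(b_\alpha-\widehat h)\overline{(b_{\bar\alpha}-\widehat h)}$, we get
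\begin{equation}\label{dd}
|\widehat h|^2\le2\re\big(a_\alpha\overline{a_{\bar\alpha}}\big)+C\big(|b_\alpha|^2+|b_{\bar\alpha}|^2\big).
\end{equation}

Let $R=k^{-3/10}$. We integrate \eqref{dd} against $\xi'^2\beta(\xi'/N)m(\sigma)\,d\xi'd\sigma$, with the following choices of $m\ge0$ and $\alpha$.
\begin{itemize}
\item For $k=1$, we take $m=\one_{A_1}$ and $\alpha=1$.
\item For $k\ge2$ and $\sigma>0$, we take $m=k^{-1}\one_{A_k}$ and $\alpha=\sqrt\sigma$.
\item For $k\ge2$ and $\sigma=-\lambda^2$, $\lambda>0$, we take $m\,|d\sigma|=\chi(\lambda/k)\,d\lambda$ and $\alpha=R^{-1}+i\lambda$. Here $0\le\chi\in C_c^\infty(\frac14,2)$ equals $1$ on $[\frac12,1]$.
\end{itemize}
The resulting left sides control $\Gamma(k,N)$.

\emph{The terms $b_\alpha$ and $b_{\bar\alpha}$.} In the first two cases we have $|\alpha^2-\sigma|\lesssim1$, $|L_\alpha\varphi|^2\lesssim k^{-1}\|\varphi\|_{L^2}^2$ and $\int m\,d\sigma\lesssim k$. So the contribution is $O(E)$.

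In the third case we have $m\lesssim1/k$, $|\alpha^2-\sigma|\lesssim k/R$ and $|L_\alpha\varphi|^2\lesssim R\|\varphi\|_{L^2}^2$. Also, $\int|L_\alpha\varphi|^2d\lambda\lesssim\|\varphi\|_{L^2}^2$ by Plancherel's theorem. The same holds for $\bar\alpha$. So the contribution is at most a constant times
\[
\frac kR\|\nabla'\tilde v\|_{L^2}^2+\|\nabla'v(0)\|_{L^2}^2+\|\nabla'v(T)\|_{L^2}^2\lesssim Ek^{13/10}.
\]

\emph{The main term.} Let $f=\nabla'F(\tilde u)$. The integral of $a_\alpha\overline{a_{\bar\alpha}}$ equals
\begin{equation}\label{main}
\iint f(x',y,t)\cdot\overline{f(x_1',y_1,t_1)}\;K_0(x_1'-x',t_1-t)\,K_1(y+y_1,t_1-t)\;dx'dydt\;dx_1'dy_1dt_1,
\end{equation}
where
\[
K_0(x',t)=\int e^{i\xi'\cdot x'-i\xi'^2t}\beta(\xi'/N)\,d\xi',\qquad K_1(r,t)=\int e^{i\sigma t-\alpha r}m(\sigma)\,d\sigma .
\]
The dispersive estimate gives $|K_0|\lesssim d(t)\doteq\min\{N,|t|^{-1/2}\}^{n-1}$. We also have $|K_1|\lesssim k$, and for $r\ge1/k$ we claim that
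\begin{equation}\label{K1}
|K_1(r,t)|\lesssim k(kr)^{-2}+e^{-r/R}|t|^{-1/2}\one_{|t|\ge r/8k} .
\end{equation}
In the first two cases $|K_1|\lesssim ke^{-kr/2}$. In the third, $K_1=e^{-r/R}\int e^{-i(\lambda^2t+\lambda r)}\chi(\lambda/k)d\lambda$. If $|t|\ge r/8k$, we use the one-dimensional dispersive estimate. Otherwise the phase has derivative at least $r/2$ and second derivative $O(r/k)$, and we integrate by parts twice. This proves \eqref{K1}.

By H\"older's inequality and Lemma \ref{mor},
\[
\|\one_{y<r}f\|_{L^2_tL^1_x}^2\lesssim E\int_0^T\!\!\int_{0<x_n<r}|u|^4\lesssim EPr .
\]
We split \eqref{main} into the region $y+y_1\le1/k$ and the regions $r/2<y+y_1\le r$, with dyadic $r\ge2/k$. Young's inequality in time and \eqref{K1} bound it by a constant times
\[
EP\Big(\int_0^Td(t)\,dt+\sum_{r\ge2/k}re^{-r/2R}\int_{r/16k\le t\le T}d(t)\,t^{-1/2}dt\Big).
\]
If $n\le3$, then $d(t)\lesssim\min\{N^2,1/t\}$ on $(0,T)$. The bracket is then at most a constant times
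\[
\log2N+\sum_r(kr)^{1/2}e^{-r/2R}\lesssim\log2N+(kR)^{1/2}=\log2N+k^{7/20}.
\]
If $n=4$, it is at most a constant times $N+\sum_{r\ge2/k}ke^{-r/2R}\lesssim N\log2N$. \qed

\section{Bilinear estimates (Proof of Lemma \ref{high})}\label{s:high}

Throughout this section $n\le3$. The main step is the following estimate.

\begin{lemma}\label{bil}
If $N\ge2$ and $\widehat\varphi$ is supported in $|\xi|\simeq N$, then
\[
\|u\,e^{it\Delta}\varphi\|_{L^2(\rr^n_+\times(0,T))}\lesssim E^{1/2}N^{-1/2}(\log N)^{3/2}\|\varphi\|_{L^2(\rr^n)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: time regularity of $|u|$.} Fix a real $\vartheta\in C_c^\infty(\rr^n_+)$ with $\|\vartheta\|_{L^2}=1$. For $\ell>0$ and $x\in\rr^n_+$ let
\[
m_\ell(x,t)=\|u(x+\ell y,t)\vartheta(y)\|_{L^2_y}.
\]
The triangle inequality gives $\|m_\ell-|u|\|_{L^2_x}\lesssim\ell E^{1/2}$. The conservation law $\p_t|u|^2=-2\nabla\cdot\im(\bar u\nabla u)$ gives
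\[
|\p_tm_\ell^2|\le4\ell^{-1}m_\ell\,\big\||\nabla u(x+\ell y,t)|\,|\nabla\vartheta(y)|\big\|_{L^2_y}.
\]
Hence $\|m_\ell(t)-m_\ell(t')\|_{L^2}\lesssim\ell^{-1}E^{1/2}|t-t'|$. Choosing $\ell=|t-t'|^{1/2}$, we get
\[
\big\||u(t)|-|u(t')|\big\|_{L^2}\lesssim E^{1/2}|t-t'|^{1/2}.
\]
Let $A$ be $|u|$, extended evenly in $x_n$ and by its endpoint values outside $[0,T]$. Then
\begin{equation}\label{A}
\|A(t)\|_{H^1}\lesssim E^{1/2},\qquad\|A(t)-A(t')\|_{L^2}\lesssim E^{1/2}|t-t'|^{1/2}.
\end{equation}

From here on we use only \eqref{A}, and we may assume that $n=3$. Indeed, if $n=2$ we replace $A$ by $Ae^{-x_3^2}$ and $\varphi$ by $\varphi\,\varphi_0(x_3)$, where $0\neq\widehat\varphi_0\in C_c^\infty(-1,1)$. This suffices because $\|e^{-x_3^2}e^{it\p_3^2}\varphi_0\|_{L^2}\gtrsim1$ on $[0,D]$.

\emph{Step 2: orthogonality.} Let $A^L=\Pi_LA$. The kernel of $\Pi_L$ has mean zero for $L\ge2$, so \eqref{A} gives $\|A^L\|_{L^\infty_tL^2_x}\lesssim E^{1/2}/L$ for all $L\ge1$. For $L>N$, Bernstein's inequality and the endpoint Strichartz estimate give
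\begin{equation}\label{Lbig}
\|A^Le^{it\Delta}\varphi\|_{L^2}\le\|A^L\|_{L^\infty_tL^3_x}\|e^{it\Delta}\varphi\|_{L^2_tL^6_x}\lesssim E^{1/2}L^{-1/2}\|\varphi\|_{L^2}.
\end{equation}

For $L\le N$, partition $\{|\xi|\simeq N\}$ into its intersections $\pi$ with the cubes of a grid of side $L$ and the shells $jL^2\le\xi^2<(j+1)L^2$. Let $\widehat\varphi_\pi=\one_\pi\widehat\varphi$. The space-time spectra of the functions $A^Le^{it\Delta}\varphi_\pi$ have bounded overlap.

If $\xi,\xi_0\in\pi$, then $\xi_0\cdot(\xi-\xi_0)=O(L^2)$. So $\pi$ lies in a box of size $CL\times CL\times CL^2/N$. Take a smooth product cutoff adapted to this box, and use the one-dimensional dispersive estimate in each of its directions. The $TT^*$ argument then gives
\[
\|e^{it\Delta}\varphi_\pi\|_{L^2_tL^\infty_x}^2\lesssim\|\varphi_\pi\|_{L^2}^2\int_\rr\min\Big\{\frac{L^2}N,|t|^{-1/2}\Big\}\min\{L^2,|t|^{-1}\}\,dt\lesssim\frac{L^2\log N}N\|\varphi_\pi\|_{L^2}^2 .
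\]
Multiplying by $\|A^L\|_{L^\infty_tL^2_x}^2$ and summing in $\pi$, we obtain
\[
\|A^Le^{it\Delta}\varphi\|_{L^2}^2\lesssim EN^{-1}\log N\,\|\varphi\|_{L^2}^2 .
\]
There are $O(\log N)$ such $L$. Together with \eqref{Lbig}, this proves the lemma.
\end{proof}

\head{Proof of Lemma \ref{high}.} Let $\theta_N=E^{1/2}N^{-1/2}(\log N)^2$ and $\omega(\lambda)=|\lambda|^{1/4}+|\lambda|^{1/2}$. We define
\[
[w]\doteq\sup_{t_0\in\rr}\|\tilde u(x,t-t_0)\,w(x,t)\|_{L^2(\rr^n_+\times\rr)},\qquad
\|w\|_\omega\doteq\|\omega(\tau+\xi^2)\widehat w(\xi,\tau)\|_{L^2(\rr^{n+1})}.
\]
By H\"older's inequality,
\begin{equation}\label{triv}
[w]\le E^{1/4}\|w\|_{L^2_tL^4_x}.
\end{equation}

\emph{Step 1: two inequalities.} Suppose that $w$ has time spectrum in $N^2/4\le|\tau|\le2N^2$, with $N\ge8$. We claim that
\begin{equation}\label{two}
[w]\lesssim\theta_N\|w\|_\omega,\qquad|\langle F(\tilde u),w\rangle|\lesssim[Q_{>N/8}\tilde u]\,[w],
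\end{equation}
where the pairing is over $\rr^n_+\times\rr$.

The part of $w$ with $|\tau+\xi^2|\le N^2/8$ has $|\xi|\simeq N$. It can be written as $\int_{|\lambda|\le N^2/8}e^{i\lambda t}e^{it\Delta}\varphi_\lambda\,d\lambda$. We bound it by Lemma \ref{bil} and the Cauchy--Schwarz inequality, using $\int_{|\lambda|\le N^2}\omega^{-2}\lesssim\log N$. On the spectrum of the remaining part $w'$ we have $|\tau+\xi^2|\gtrsim N(1+|\xi|)$. So
\[
[w']\le\|\tilde u\|_{L^\infty_tL^6_x}\|w'\|_{L^2_tL^3_x}\lesssim E^{1/2}\|w'\|_{L^2_tH^{1/2}}\lesssim E^{1/2}N^{-1/2}\|w\|_\omega .
\]
This proves the first inequality.

For the second, let $u_1=Q_{\le N/8}\tilde u$. The time spectrum of $F(u_1)$ lies in $|\tau|\le3N^2/32$, so $\langle F(u_1),w\rangle=0$. Moreover,
\[
|F(\tilde u)-F(u_1)|\lesssim(|\tilde u|+|u_1|)^2|Q_{>N/8}\tilde u|,
\]
and $\|u_1f\|_{L^2}\lesssim[f]$ for every $f$, by Minkowski's inequality. The Cauchy--Schwarz inequality completes the proof of \eqref{two}.

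\emph{Step 2: a recurrence.} Let $N_1=E^{201/200}$. Since $E$ is large, $\sum_{N\ge N_1}\theta_N^2\log N\le E^{-1/400}$. We claim that
\begin{equation}\label{rec}
[Q_N\tilde u]\lesssim E^{3/4}N^{-1}+\theta_N^2\,[Q_{>N/8}\tilde u],\qquad N\ge N_1 .
\end{equation}
Let $G_1$ be the Fourier multiplier $(i-\tau-\xi^2)^{-1}$, acting on odd extensions. By \eqref{cut},
\[
\tilde u=\tilde z+G_1F(\tilde u)+iG_1\tilde v+iG_1\big(\delta(t)v(0)-\delta(t-T)v(T)\big).
\]
We estimate the four terms in turn.

For the first, we have $\|g(\cdot,\cdot+t_0)-g\|_{\B^0}\lesssim|t_0|^{1/2}$. By \eqref{lin1} and $\|z\|_{L^\infty_tL^4}\lesssim1$, it follows that $\|\tilde z(\cdot,\cdot+t_0)-\tilde z\|_{L^2_tL^4_x}\lesssim|t_0|^{1/2}$. So \eqref{triv} gives $[Q_N\tilde z]\lesssim E^{1/4}/N$.

For the second, note that $\omega(\lambda)^2\lesssim|i-\lambda|$. Duality and both parts of \eqref{two} give
\[
\|Q_NG_1F(\tilde u)\|_\omega\lesssim\theta_N[Q_{>N/8}\tilde u].
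\]
One more use of \eqref{two} produces the last term of \eqref{rec}.

For the third, we have $\|v\|_{H^1_0}\lesssim E^{1/2}$ and $\|v_t\|_{H^{-1}}\lesssim E^{1/2}+\|F(u)\|_{L^{4/3}}\lesssim E^{3/4}$. Thus $\|\tilde v(\cdot,\cdot+t_0)-\tilde v\|_{L^2}\lesssim E^{5/8}|t_0|^{1/2}$, and
\[
[Q_NG_1\tilde v]\lesssim\theta_N\|Q_N\tilde v\|_{L^2}\lesssim E^{5/8}/N .
\]

For the fourth, we split the odd extensions of $v(0)$ and $v(T)$ at $|\xi|=N/4$. After $Q_NG_1$ is applied, the low part has $L^2_tH^1$ norm $O(E^{1/2}/N)$, because there $|\tau+\xi^2|\gtrsim N^2$. The high part has $\|\cdot\|_\omega$ norm $O((E\log N)^{1/2}/N)$. By \eqref{triv} and \eqref{two}, both contribute $O(E^{3/4}/N)$. This proves \eqref{rec}.

Now let $y_N=N\sup_{N'\ge N}[Q_{>N'}\tilde u]$. By \eqref{triv}, $y_N\lesssim NE^{1/2}\le E^2$ for $N<N_1$. Summing \eqref{rec}, we get
\[
y_N\le CE^{3/4}+CE^{-1/400}y_{N/8},\qquad N\ge N_1 .
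\]
If $N\ge N_0/8$, this can be iterated at least $c\log E$ times before the index drops below $N_1$. Since $E$ is large, we conclude that
\begin{equation}\label{tail}
[Q_{>N}\tilde u]\lesssim E^{3/4}/N,\qquad N\ge N_0/8 .
\end{equation}

\emph{Step 3: conclusion.} Let $z^{\rm hi}=\W Q_{>N_0}g$. Integrating by parts and using the equations for $v$ and $z^{\rm hi}$, we find
\[
\frac d{dt}\int_{\rr^n_+}\nabla v\cdot\nabla\overline{z^{\rm hi}}\,dx=-\int_{\rr^n_+}F(u)\,\p_t\overline{z^{\rm hi}}\,dx-\int_{\rr^{n-1}}h\,\p_t\overline{Q_{>N_0}g}\,dx'.
\]
So, with $\zeta_N=\p_t\W Q_Ng$,
\begin{equation}\label{last}
|\langle h,\p_tQ_{>N_0}g\rangle|\lesssim E^{1/2}+\sum_{N>N_0}|\langle F(\tilde u),\zeta_N\rangle| .
\end{equation}

We have $\|\p_tQ_Ng\|_{\B^0}\lesssim N$. By \eqref{super}, the part of $\zeta_N$ with $\sigma<0$ is a free wave with $|\xi|\simeq N$ and $L^2$ norm $O(N)$. The even extension of the part with $\sigma>0$ has Fourier transform $2\sqrt\sigma(\sigma+\xi_n^2)^{-1}\widehat{\p_tQ_Ng}$. Its $\|\cdot\|_\omega$ norm is $O(N)$, since
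\[
\int_\rr\frac{\sigma\,\omega(\sigma+\xi_n^2)^2}{(\sigma+\xi_n^2)^2}\,d\xi_n\lesssim1+\sigma^{1/2}.
\]
Lemma \ref{bil} and \eqref{two} therefore give $[\zeta_N]\lesssim N\theta_N$. By \eqref{two} and \eqref{tail}, the sum in \eqref{last} is at most $CE^{3/4}\sum_{N>N_0}\theta_N\lesssim E^{3/4}$. \qed

\section{Proof of global well-posedness (Theorem \ref{gwp})}\label{s:gwp}

We first show that, under the hypotheses of Theorem \ref{energy},
\begin{equation}\label{Zbound}
\|u\|_{Z(0,T)}\le C(D).
\end{equation}
For $n\le3$ this follows from Theorem \ref{energy} and the Sobolev inequality $\|u\|_{Z(0,T)}\lesssim T^{1/4}\|u\|_{L^\infty_tH^{s_n+1/2}}$.

Let $n=4$, and put $\|w\|_V=\|w\|_{L^6_{t,x}}+\|\nabla w\|_{L^3_{t,x}}$. We use the theorem of Ryckman and Visan \cite{RV}: for data in $\dot H^1(\rr^4)$, the defocusing cubic NLS has a unique global solution, and its $V$ norm is bounded in terms of the $\dot H^1$ norm of the data. We perturb off such solutions, as in \cite{TVZ}.

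By \eqref{lin1} and the Sobolev inequality, $z=\W g$ is bounded in $S^1\cap Z\cap V$. So $F(z)$ is bounded in $\N^1$, and $\nabla F(z)$ is bounded in $L^{3/2}_{t,x}$. By Theorem \ref{lin} and the Strichartz estimates, $z_1=G_DF(z)$ is bounded in $C_tH^1_0\cap V$. By Theorem \ref{energy}, $w=u-z-z_1$ is bounded in $C([0,T];H_0^1)$. It solves
\[
iw_t+\Delta w=F(w+z+z_1)-F(z).
\]
The right side vanishes on the boundary, so the gradient of its odd extension has no singular part.

Let $I$ be an interval on which $\|z\|_V+\|z_1\|_V\le\eps$. Let $w^*$ be the global solution on $\rr^4$ that agrees with $w^{\rm odd}$ at the left end of $I$. It is odd, and $\|w^*\|_V\le C(D)$. Split $I$ into $m=m(D)$ intervals $[t_j,t_{j+1}]$ on which $\|w^*\|_V$ is below a small absolute constant. On each of them, the Strichartz estimates give, for $e=w-w^*$,
\[
\|e\|_V+\|\nabla e\|_{L^\infty_tL^2_x}\lesssim\|\nabla e(t_j)\|_{L^2}+\big(\|w^*\|_V+\|e\|_V+\eps\big)^2\big(\|e\|_V+\eps\big).
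\]
If $\eps=\eps(D)$ is small, then a continuity argument and induction on $j$ give $\|e\|_{V(I)}\le C^m\eps$.

The number of such intervals $I$ needed to cover $[0,T]$ depends only on $D$. Hence $\|u\|_{V(0,T)}\le C(D)$. Since also $u$ is bounded in $L^\infty_tL^3_x$, both $F(u)$ and $\nabla'F(u)$ are bounded in $L^{3/2}_{t,x}$. By \eqref{str} and the Christ--Kiselev lemma \cite{CK}, $G$ maps $L^{3/2}_{t,x}$ to $X$. As $s_4=1$, equation \eqref{duh} gives \eqref{Zbound}.

Now let $(u_0,g)$ be as in Theorem \ref{gwp}, and suppose that $T^*<\infty$. By \eqref{C1}, $u_0-\W g(0)\in H^1_0(\rr^n_+)$. Choose $v_j\in C_c^\infty(\rr^n_+)$ converging to it in $H^1$, and let $g_j$ be the truncation of $g$ to the frequencies $|\xi'|+|\tau|\le j$. The pairs $(v_j+\W g_j(0),g_j)$ are compatible for $s=2$. They converge to $(u_0,g)$ in $H^1\times\B^1$, and $\|g_j\|_*\le\|g\|_*$.

Fix $T<T^*$. By Section \ref{s:lwp}, for large $j$ the corresponding solutions $u_j$ exist on $[0,T]$, belong to $C([0,T];H^2)$, and converge to $u$ in $Z(0,T)$. They satisfy \eqref{Zbound} with $D$ independent of $j$ and $T$. Thus $u\in Z(0,T^*)$, which contradicts Theorem \ref{lwp}(a). \qed

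\begin{thebibliography}{CKSTT}

\bibitem[A15]{A15} C. Audiard, \emph{On the boundary value problem for the Schr\"odinger equation: compatibility conditions and global existence}, Anal. PDE 8 (2015), 1113--1143.

\bibitem[A19]{A19} C. Audiard, \emph{Global Strichartz estimates for the Schr\"odinger equation with non zero boundary conditions and applications}, Ann. Inst. Fourier 69 (2019), 31--80.

\bibitem[BSZ]{BSZ} J. L. Bona, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 109 (2018), 1--66.

\bibitem[B98]{B98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem[B99]{B99} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

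\bibitem[CW]{CW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem[CCT]{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem[CK]{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem[CKSTT]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\rr^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem[Do]{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. 25 (2012), 429--463.

\bibitem[ET]{ET} M. B. Erdo\u gan and N. Tzirakis, \emph{Regularity properties of the cubic nonlinear Schr\"odinger equation on the half line}, J. Funct. Anal. 271 (2016), 2539--2568.

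\bibitem[FLL]{FLL} E. Fan, Y. Li and X. Liu, \emph{Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}, arXiv:2606.03064.

\bibitem[GO]{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[HTT]{HTT} S. Herr, D. Tataru and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\mathbb T^3)$}, Duke Math. J. 159 (2011), 329--349.

\bibitem[HM]{HM} A. A. Himonas and D. Mantzavinos, \emph{Well-posedness of the nonlinear Schr\"odinger equation on the half-plane}, Nonlinearity 33 (2020), 5567--5609.

\bibitem[HY]{HY} A. A. Himonas and F. Yan, \emph{The nonlinear Schr\"odinger equation on the half-space}, arXiv:2411.16610.

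\bibitem[KT]{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem[KV]{KV} R. Killip and M. Visan, \emph{Global well-posedness and scattering for the defocusing quintic NLS in three dimensions}, Anal. PDE 5 (2012), 855--885.

\bibitem[PV]{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem[RSZ]{RSZ} Y. Ran, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary value problems of nonlinear Schr\"odinger equations in a half plane}, SIAM J. Math. Anal. 50 (2018), 2773--2806.

\bibitem[RV]{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\rr^{1+4}$}, Amer. J. Math. 129 (2007), 1--60.

\bibitem[SB]{SB} W. Strauss and C. Bu, \emph{An inhomogeneous boundary value problem for nonlinear Schr\"odinger equations}, J. Differential Equations 173 (2001), 79--91.

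\bibitem[SZ]{SZ} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.

\bibitem[TVZ]{TVZ} T. Tao, M. Visan and X. Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations 32 (2007), 1281--1343.

\end{thebibliography}
\end{document}
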